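\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage[hidelinks,unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\br}{\operatorname{br}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dotcup}{\mathbin{\dot\cup}}
\newcommand{\Z}{\mathbb{Z}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\title{A shorter proof for the three-colour bipartite\\ Ramsey number of long even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ai and Yin proved that, for all sufficiently large $n$, the smallest $N$ such that every three-colouring of $K_{N,N}$ contains a monochromatic $C_{2n}$ is $3n$. We give a considerably shorter proof. A limit of counterexamples is a finite weighted profile in which every monochromatic component has a small vertex cover. We show directly that such a profile has a balanced vertex, from which we read off four possible configurations. Majority arguments exclude everything except the Latin square. That case is settled by counting links between its cores, of which there are at most six.
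\end{abstract}

\section{Introduction}

The bipartite Ramsey number $\br_r(H)$ of a bipartite graph $H$ is the smallest $N$ for which $K_{N,N}$ contains a monochromatic $H$ however its edges are coloured with $r$ colours. We write $P_k$ and $C_k$ for the path and the cycle with $k$ vertices.

The two-colour problem for paths was solved by Gy\'arf\'as and Lehel~\cite{GL} and by Faudree and Schelp~\cite{FS}, whose results give $\br_2(P_{2n})=2n-1$. For the history of the two-colour problem for cycles, see~\cite{AY}. With three colours, Buci\'c, Letzter and Sudakov~\cite{BLS} obtained
\[
 \br_3(C_{2n})=(3+o(1))n
\]
by finding the Ramsey numbers of connected matchings and applying the method of \L uczak~\cite{Luczak}. Luo and Peng~\cite{LP} treated cycles of different lengths. With four colours the answer is $(5+o(1))n$, by a construction in~\cite{DGKRS} and an upper bound in~\cite{BLSmulti}.

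Ai and Yin~\cite{AY} recently removed the error term for three colours.

\begin{theorem}[Ai and Yin]\label{thm:main}
For all sufficiently large $n$, we have $\br_3(C_{2n})=3n$.
\end{theorem}

Their proof, the only one we know of, is long. The purpose of this paper is to give a simpler one. We assume no lemma of~\cite{AY} and no Ramsey result of~\cite{BLS}. The external tools are the regularity lemma, \L uczak's lifting lemma, and the theorems of Hall and K\H{o}nig.

\subsection{A lower bound}

The following is a more symmetric variant of the construction in~\cite{AY}. It has one more vertex.

\begin{proposition}\label{prop:lower}
For every $n\ge2$, some three-colouring of $K_{3n,3n-1}$ has no monochromatic $C_{2n}$. Hence $\br_3(C_{2n})\ge3n$.
\end{proposition}
\begin{proof}
Take sets $A_i,B_j$ of size $n-1$, for $i,j\in\Z/3\Z$. Add left vertices $x_0,x_1,x_2$ and right vertices $y_1,y_2$, and colour as follows.
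\[
\begin{array}{c|ccccc}
 &B_0&B_1&B_2&y_1&y_2\\\hline
A_0&0&1&2&2&1\\
A_1&1&2&0&1&0\\
A_2&2&0&1&0&2\\
x_s&0&2&1&s&s
\end{array}
\]
Colour $c$ occupies the three rectangles $A_i\times B_j$ with $i+j=c$. The one with $i=j$ is enlarged by $x_0,x_1,x_2$, and the one with $i-j=t\ne0$ by $y_t$. This gives three disjoint complete bipartite graphs, each with a side of size $n-1$. The only other edges of colour $c$ are the bridges $x_cy_1$ and $x_cy_2$.
\end{proof}

\subsection{An overview of the upper bound}

We keep the framework of~\cite{AY}. A counterexample is reduced to a finite weighted profile, the profile is shown to contain one of a few configurations, and each configuration is excluded by constructing a cycle. Cores, anchors, majority labels, the insertion of one or two vertices between anchors, and the forest formed by connections between cores all come from that paper.

There are three main simplifications. First, we obtain the profile as a limit, so no hierarchy of scales or rational correction is needed. Second, we classify profiles by means of \emph{balanced} vertices. This replaces the cover trades, the connected-matching Ramsey number and the analysis of critical components. It starts from the observation that a vertex of large degree lies in a cover, which is also used in~\cite{BLSmulti}. Third, we treat the Latin square, the hardest case in~\cite{AY}, by one count with two short boundary cases. The nine cores admit at most six links, while we find, roughly speaking, three vertices which each need three. Where a smaller step follows~\cite{AY}, we say so.

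Section~\ref{sec:profiles} constructs the profile and states the structural alternative. Section~\ref{sec:latin} excludes the Latin square, and Section~\ref{sec:others} the other configurations. Section~\ref{sec:structure} proves the alternative and the main theorem. Colours $0,1,2$ are also called red, blue and green. To \emph{transpose} a statement is to exchange left and right in it.

\section{Finite profiles and cycle extension}\label{sec:profiles}

A \emph{profile} consists of finite shores $X$ (left) and $Y$ (right), positive real vertex weights with $w(X)=w(Y)=3$, and a nonempty set of allowed colours for each pair in $X\times Y$. We require that, in the graph of pairs allowing any given colour, each component has a vertex cover of weight at most one.

A \emph{unit set} is a set of weight one. A component with at least one edge is \emph{left-wide} if its left side has weight greater than one; \emph{right-wide} is defined in the same way, and \emph{wide} means either. A \emph{core} of colour $c$ is a nonempty rectangle $A\times B\subseteq X\times Y$ on which only $c$ is allowed. It is a \emph{square} if $A$ and $B$ are unit sets. We often use two facts. A cover of the component containing a core contains one side of the core. A cover which lies in one shore is a whole side of its component, provided the component has an edge.

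We use the lifting lemma in the form of \cite[Lemma~16]{BLS}. Let $d>20\eps$, and take an $\eps$-regular partition of a graph into boundedly many clusters of sufficiently large size $m$. In the reduced graph, join the $\eps$-regular pairs of density at least $d$. If one component of the reduced graph has a matching with $s$ edges, then the graph has a cycle of each even length from $4$ to $2(1-9\eps/d)sm$.

Suppose from now on that, for infinitely many $n$, there is a three-colouring of $K_{3n,3n}$ with no monochromatic $C_{2n}$. We call it the \emph{host}. Asymptotic notation refers to this sequence, and $n$ is always large.

\begin{lemma}\label{lem:limit}
After passing to a subsequence, there are a profile and disjoint sets $\hat v$ of host vertices, one on the corresponding side for each $v\in X\cup Y$, such that $|\hat v|=(w(v)+o(1))n$. The number of colour-$c$ edges between $\hat x$ and $\hat y$ is $(z_{cxy}+o(1))n^2$, where $z_{cxy}>0$ exactly when $c$ is allowed on $xy$.
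\end{lemma}
\begin{proof}
Apply the regularity lemma~\cite{Sz} to each colour, with clusters respecting the bipartition, and let $d$ and $\eps/d$ tend to zero slowly. Keep only the edges in regular pairs of density at least $d$. This discards $o(n^2)$ edges. By lifting and K\H{o}nig's theorem, every remaining component has a cover of size at most $n+o(n)$.

In each colour, let every component with more than $n$ vertices form a group. Pack the other components greedily into groups of at most $2n$ vertices, all but at most one having more than $n$, and cover each such group by its smaller side. There are at most six groups, each with a cover of size at most $n+o(n)$.

Classify vertices by their side, their three groups, and their membership of the three covers. There are boundedly many classes. Pass to a subsequence on which the class sizes divided by $n$, and the edge counts divided by $n^2$, converge. The classes of positive limit size are the vertices of the profile. If $z_{cxy}>0$, then $\hat x$ and $\hat y$ lie in one colour-$c$ group and one of them lies in its cover. This gives the cover condition.
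\end{proof}

Fix this \emph{limit profile}, and put $\hat A=\bigcup_{v\in A}\hat v$. Fix $\alpha>0$ smaller than a quarter of every weight and every positive $z_{cxy}$. A \emph{left anchor} of a core $A\times B$ is a host vertex with at least $\alpha n$ neighbours in $\hat B$ in the colour of the core. Right anchors are defined symmetrically. All but $o(n)$ vertices of $\hat A\cup\hat B$ are anchors. Also, for any nonempty $B\subseteq Y$, each left host vertex has at least $\alpha n$ neighbours in $\hat B$ in its majority colour.

\begin{lemma}\label{lem:cycles}
Neither of the following occurs. Paths are in the colour of the cores and may be single vertices.
\begin{enumerate}
\item A core has both sides of weight at least one, and there are at most four disjoint paths, with at most five vertices each and with anchors as ends, such that the anchors and the paths together contain at least $n$ vertices on each side.
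\item Two or three vertex-disjoint cores of one colour have unit left sides and right sides of total weight greater than one. They are joined in cyclic order by disjoint paths of total length $o(n)$, each running from an anchor of one core to an anchor of the next.
\end{enumerate}
\end{lemma}
\begin{proof}
For each core $A\times B$, delete $o(n)$ vertices from $\hat A$ and $\hat B$ to leave sets $A',B'$ between which each vertex has at most $d=o(n)$ edges of other colours. Two anchors can be joined by a path of length four or five through $A'\cup B'$ which avoids any $o(n)$ given vertices.

Suppose a cycle of length $o(n)$ uses an edge between $A'$ and $B'$, and omits at least $m$ vertices of each set. We claim that this edge can be replaced by a path through $m$ further vertices of each. For $m\le2d+1$ we do so greedily. For larger $m$, start with $2d+1$. By Hall's theorem, the unused part of $A'\cup B'$ has a matching covering its smaller side. Insert its edges $ab$ one at a time: among $2d+1$ disjoint edges $a'b'$ of the path, one can be replaced by $a'bab'$.

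In (i), add $o(n)$ anchors as single-vertex paths, at least one in all, so that the paths together with $A'\cup B'$ contain at least $n$ vertices on each side. Join the paths into a cycle of length $2m=o(n)$. It omits at least $n-m$ vertices of each of $A'$ and $B'$, so it extends to a $C_{2n}$. In (ii), join the paths inside the cores. The resulting cycle extends to a $C_{2n}$ because the sum of $\min\{1,w(B)\}$ over the cores exceeds one.
\end{proof}

It remains to exclude the configurations in the next theorem, which is proved in Section~\ref{sec:structure}. The first two also appear in the alternative of~\cite{AY}.

\begin{theorem}\label{thm:structure}
Up to transposition and a permutation of the colours, every profile has partitions and cores of one of the following kinds. In each case $X=A_0\dotcup A_1\dotcup A_2$, and in the last two $Y=B_0\dotcup B_1\dotcup B_2$, where all $A_i$ and $B_j$ are unit sets.
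\begin{enumerate}
\item For some $D\subseteq Y$ with $w(D)>1$, each $A_i\times D$ is a core of colour $i$.
\item For each $y\in Y$, the rectangles $A_i\times\{y\}$ are cores of three different colours.
\item For $i=0,1,2$, the rectangles $A_i\times B_0$ are squares of colours $0,1,2$, and the rectangles $A_i\times B_1$ are squares of colours $0,2,1$. The set $B_2$ is the right side of a left-wide red component.
\item The rectangles $A_0\times B_j$ are squares of three different colours, and so are the rectangles $A_i\times B_0$. The squares $A_0\times B_1$ and $A_0\times B_2$ lie in left-wide components, while $A_1\times B_0$ and $A_2\times B_0$ lie in right-wide components.
\end{enumerate}
\end{theorem}

\section{Latin cores}\label{sec:latin}

A profile is \emph{Latin} if its shores split into unit sets $A_i$ and $B_j$, for $i,j\in\Z/3\Z$, such that $A_i\times B_j$ is a square of colour $i+j$. Throughout this section we suppose that the limit profile is Latin. We call the nine squares \emph{cells} and name them as follows, with the subscript giving the colour.
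\[
\begin{array}{c|ccc}
 &B_0&B_1&B_2\\\hline
A_0&S_0&V_1&U_2\\
A_1&U_1&S_2&V_0\\
A_2&V_2&U_0&S_1
\end{array}
\]
The sets $S=\{S_0,S_1,S_2\}$, $U=\{U_0,U_1,U_2\}$ and $V=\{V_0,V_1,V_2\}$ are the \emph{diagonals}. Rows, columns, colour classes and diagonals are the four parallel classes of lines in $(\Z/3\Z)^2$. We may relabel by any translation. Translation by $(1,1)$ preserves each diagonal and permutes the colours cyclically. We may also use the \emph{reflection} $(i,j)\mapsto(-i,-j)$, which exchanges $U$ with $V$ and colour $1$ with colour $2$.

\subsection{Labels and links}

Let $a_i$ count the vertices of $\hat A_i$ which anchor all three cells in row $i$, and let $L_*$ be the set of left host vertices not counted by any $a_i$. Define $b_j$ and $R_*$ using columns. Both $L_*$ and $R_*$ have size $o(n)$. In the rest of this section, \emph{vertex} means a member of $L_*\cup R_*$.

Using majority colours, give each left vertex one \emph{label} in each column, namely a cell which it anchors. Give each right vertex one label in each row. Write $\Lambda_v$ for the set of three labels of $v$. The vertex $v$ \emph{avoids} a set of cells if $\Lambda_v$ is disjoint from it. It is \emph{captured} by a cell $K\notin\Lambda_v$ if it has at least two neighbours, in the colour of $K$, which are labelled $K$. It \emph{touches} $K$ if it is labelled $K$ or captured by $K$.

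Put $s(K)=0$ if $K$ captures no left vertex. Put $s(K)=2$ if it captures two left vertices which have at least three such neighbours between them. Otherwise put $s(K)=1$. Define $t(K)$ in the same way for captured right vertices. For the cell $K$ in row $i$ and column $j$, let
\[
 \ell(K)=a_i+|\{x\in L_*:K\in\Lambda_x\}|+s(K),\qquad
 r(K)=b_j+|\{y\in R_*:K\in\Lambda_y\}|+t(K).
\]
We can place $s(K)$ captured left vertices and $t(K)$ captured right vertices on disjoint short paths whose other vertices are labelled $K$. Hence Lemma~\ref{lem:cycles}(i) gives
\begin{equation}\label{eq:full}
 \min\{\ell(K),r(K)\}\le n-1\qquad\text{for every cell }K.
\end{equation}

Let $\Gamma_c$ be the graph on $L_*\cup R_*$ and the three colour-$c$ cells, formed by the host edges of colour $c$ and an edge $vK$ whenever $v$ touches $K$. A vertex which touches $d\ge1$ cells of colour $c$ is said to have $d-1$ \emph{links} in that colour. A vertex without links has labels of three different colours. Its label set is therefore a diagonal, a row (for a left vertex) or a column (for a right vertex).

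\begin{lemma}\label{lem:links}
No cycle of $\Gamma_c$ contains two cells. Consequently:
\begin{enumerate}
\item there are at most two links in each colour, and no two vertices touch the same two cells of one colour;
\item if there are six links in all, and both ends of a colour-$c$ edge touch cells of colour $c$, then they touch a common cell of colour $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Without the edges that come from captures, the first assertion is Lemma~\ref{lem:cycles}(ii). Each such edge is a chord of a four-cycle, so adding it does not change the vertex sets of the blocks. The assertion follows. In particular, the edges at the cells form a forest, which gives (i). In (ii) this forest connects the three cells. An edge whose ends touch no common cell would close a cycle through two cells.
\end{proof}

\subsection{A normal form}

\begin{lemma}\label{lem:normal}
After relabelling and possibly transposing, the cells split into sets $I$ and $J$, with $\ell\le n-1$ on $I$ and $r\le n-1$ on $J$, such that one of the following holds:
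\begin{enumerate}[label=\textup{(\alph*)}]
\item $U_0,V_0,V_1,U_2\in I$, while $J$ contains $S_1$, $S_2$ and at least one of $S_0,U_1,V_2$;
\item $I=\{U_1,V_1,U_2,V_2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J=\{K:\ell(K)\ge n\}$ and let $I$ be its complement. By \eqref{eq:full}, we may transpose so that $|J|\le4$. The values of $\ell$ in a column sum to at least $3n$, so $J$ meets every column. At least two columns meet it only once, and in such a column the cell of $J$ has $\ell\ge n+2$.

The set $J$ contains no row, since every row has a cell with $r\ge n$. It contains no colour class either. Otherwise $\ell$ would sum to at least $3n+4$ on that class, whereas Lemma~\ref{lem:links}(i) bounds the sum by $3n+2$.

If two cells of $J$ are alone in their columns and lie on one diagonal, a translation gives (a). This happens when $|J|=3$, because three non-collinear cells determine three different directions. Otherwise $|J|=4$, and the two lone cells lie in a row or a colour class. Translate so that this line meets the remaining column in $S_0$. Then $S_0\notin J$, so $J$ is $\{U_1,V_2,V_1,U_2\}$ or $\{U_1,V_2,U_0,V_0\}$. Transposing and exchanging $I$ with $J$ gives (b) or (a), respectively.
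\end{proof}

Fix such a partition; both forms are preserved by the reflection. If $T\subseteq I$ has one cell in each row, summing $\ell\le n-1$ over $T$ gives
\begin{equation}\label{eq:left}
 |\{x\in L_*:x\text{ avoids }T\}|
 \ \ge\ \sum_{x\in L_*}\bigl(1-|\Lambda_x\cap T|\bigr)
 \ \ge\ 3+\sum_{K\in T}s(K).
\end{equation}
Likewise, if $T\subseteq J$ has one cell in each column, then
\begin{equation}\label{eq:right}
 |\{y\in R_*:y\text{ avoids }T\}|\ \ge\ 3+\sum_{K\in T}t(K).
\end{equation}

\subsection{Good vertices}

For $h\in J\setminus S$, obtain $S^h$ from $S$ by putting $h$ in place of the cell in its column. Let $h'$ be the other cell outside $S$ in the row of $h$. In both normal forms, $S^h\subseteq J$ and $h'\in I$. The table shows that every right vertex avoiding $S^h$ is labelled $h'$, and that the colour of $h'$ is the one missing from $S^h$. For example, $h=U_1$ gives $S^h=\{U_1,S_2,S_1\}$ and $h'=V_0$.

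A left vertex is \emph{good with template $S$} if its label set is $S$ and it has no link. It is \emph{good with template $S^h$} if it is labelled with both cells of $S\cap S^h$, touches $h$, has exactly one link, and does not touch $h'$. Let $g$ be the number of good vertices, and let $k$ be the total number of links at the other left vertices.

\begin{lemma}\label{lem:weights}
We have $2g+k\ge6$.
\end{lemma}
\begin{proof}
Each row has one or two cells in $I\setminus S$. Share weight two equally among them, and give all other cells weight zero. This weighting $\mu$ is the sum of the indicators of two sets to which \eqref{eq:left} applies. Hence
\[
 \sum_{x\in L_*}\bigl(2-\mu(\Lambda_x)\bigr)\ge6+\sum_K\mu(K)s(K).
\]
A good vertex contributes at most two to the left side. Call any other vertex \emph{excessive} if it contributes more than its number of links. Each row has weight two, and $\mu(U),\mu(V)\ge2$. So an excessive vertex has $\mu(\Lambda_x)=0$ and at most one link. Its labels lie in $S\cup J$. Two cells of $J\setminus S$ lie in different columns only in form (b), where they would give the label set $\{S_0,U_0,V_0\}$ and two links. Thus $\Lambda_x$ is $S$ or some $S^h$.

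Since $x$ is not good, it has exactly one link, and so its excess is one. If $\Lambda_x=S$, it is captured by a cell $K\in I\setminus S$. If $\Lambda_x=S^h$, it is captured by $K=h'$. Charge the excess to $K$. By Lemma~\ref{lem:links}(i), a cell receives at most one charge of each kind, and the second kind requires $\mu(K)=2$. The charge at $K$ is therefore at most $\mu(K)s(K)$, which proves the lemma.
\end{proof}

An edge $xy$ of colour $c$ is \emph{useful} if $x$ is good, its template contains $S_c$, and $y$ avoids that template. If the template is $S$, all edges to vertices avoiding it are useful. If it is $S^h$, all but at most one are useful, since $x$ does not touch $h'$.

\begin{lemma}\label{lem:count}
Let $E$ be a set of useful edges, and let $n_c$ count the right vertices incident with a colour-$c$ edge of $E$. If there are $\lambda$ links at left vertices, then
\[
 n_0+n_1+n_2+\lambda\le6.
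\]
The inequality is strict if some right vertex incident with no edge of $E$ has two labels of one colour.
\end{lemma}
\begin{proof}
In $\Gamma_c$, keep the edges from left vertices to cells and from right vertices to their labels. At each right vertex with a colour-$c$ label, also choose and keep one colour-$c$ edge of $E$, if there is one.

The result is a forest. Indeed, a cycle contains at most one cell $K$, and each right vertex on it must be next to $K$. So the cycle is $Kyx$ or $Kyxy'$, where $xy$ is useful and $K\in\Lambda_y$. In both cases $x$ touches $K$. But the colour-$c$ cells touched by $x$ belong to its template, which $y$ avoids.

Every non-isolated vertex of this forest is adjacent to a cell. Set aside one such edge for each; at most two edges remain. Over the three colours, the remaining edges consist of the $\lambda$ left links, the chosen edges, and the repeated colours among right labels, counted with multiplicity. A right vertex has as many repetitions as there are colours absent from its labels. It therefore accounts for a remaining edge for each colour in which it meets $E$. Both assertions follow.
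\end{proof}

\begin{lemma}\label{lem:template}
The template of every good vertex is contained in $J$.
\end{lemma}
\begin{proof}
Otherwise form (a) holds, $S_0\in I$, and some good vertex $x$ has template $S$. By reflection, assume $U_1\in J$. All cells of colour $0$ lie in $I$. By \eqref{eq:left}, at least three left vertices have no label of that colour, so $\lambda\ge3$.

Let $W$ be the set of right vertices avoiding $\{U_1,S_2,S_1\}$. All are labelled $V_0$, so at most one is labelled $S_0$. Let $W'$ consist of the others. The set $E$ of edges from $x$ to $W'$ is useful, and Lemma~\ref{lem:count} gives $|W|+\lambda\le6$. By \eqref{eq:right}, we have $|W|=\lambda=3$ and $t(S_1)=t(S_2)=0$.

Lemma~\ref{lem:weights} now gives a second good vertex $x'$. It has a useful edge $x'y$ of colour $1$ or $2$ with $y\notin W\setminus W'$. If its template is $S^h$, this holds because it has at least two useful edges, all in these colours. If its template is $S$, it holds because $x'$ does not touch $V_0$ and $|W'|\ge2$. As $t(S_1)=t(S_2)=0$, the edge $xy$ has a different colour from $x'y$. Adding $x'y$ to $E$ therefore increases $n_1+n_2$, contrary to Lemma~\ref{lem:count}.
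\end{proof}

\subsection{The Latin-core theorem}

\begin{theorem}\label{thm:latin}
The limit profile is not Latin.
\end{theorem}
\begin{proof}
Let $G$ be a set of $\min\{3,g\}$ good vertices, of which $f$ have a link. Let $G_c$ consist of those whose template contains $S_c$. Take $E$ to be the set of all useful edges at $G$. Let $e_c$ count its edges of colour $c$, and let $m_c\le n_c$ count the right vertices incident with at least two of these. Put
\[
 \Delta_c=e_c-n_c-|G_c|\,t(S_c).
\]
By \eqref{eq:right} and Lemma~\ref{lem:template}, we have $\sum_ce_c\ge3|G|-f+\sum_c|G_c|\,t(S_c)$. Lemma~\ref{lem:count} gives $\sum_cn_c\le6-f-k$. Hence
\begin{equation}\label{eq:delta}
 \Delta_0+\Delta_1+\Delta_2\ge3|G|+k-6.
\end{equation}

The vertices counted by $m_c$ are captured by $S_c$. We claim that $m_c\le4$. This is clear if $f\ge2$. Otherwise all these vertices avoid $S$. At most two have a label of colour $c$, since each of those has a link in that colour. Each of the rest is labelled $U_a$ and $V_a$ for some $a\ne c$, and there is at most one for each $a$. This proves the claim.

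Next,
\begin{equation}\label{eq:excess}
 \Delta_c\le\max\{0,m_c-2\}.
\end{equation}
This is immediate if $m_c=0$. Otherwise $t(S_c)\ge1$ and $|G_c|\ge2$, so it holds unless some right vertex meets three colour-$c$ edges of $E$. In that case $|G_c|=3$. If $m_c=1$, then $\Delta_c<0$. If $m_c\ge2$, then $t(S_c)=2$ and $\Delta_c\le2m_c-6\le m_c-2$.

Since $\sum_cm_c\le6$ and each $m_c\le4$, we get $\sum_c\Delta_c\le2$. Thus \eqref{eq:delta} gives $g=|G|\le2$. If $g=1$, then all $m_c$ vanish and $k\le3$, contrary to Lemma~\ref{lem:weights}. Two boundary cases remain.

\medskip\noindent\emph{Case 1: $g=2$.}
Here $k\ge2$, so $\sum_c\Delta_c\ge2$ and $\sum_cn_c\le4-f$. By \eqref{eq:excess}, this forces $f=0$, $k=2$ and $m_c=4$ for some $c$. Both good vertices $x,x'$ have template $S$, so $S\subseteq J$. The set $W$ of right vertices avoiding $S$ has size four, and is completely joined to $x,x'$ in colour $c$. Translate along $S$ so that $c=0$. From the normal form we now use only that $S\subseteq J$ and that $I$ meets every row. By \eqref{eq:right}, $t(S_0)=1$.

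As in the proof that $m_c\le4$, two vertices $y_1,y_2\in W$ have no label of colour $0$, and the other two have links in that colour. We may write
\[
 \Lambda_{y_1}=\{V_1,U_1,V_2\},\qquad\Lambda_{y_2}=\{U_2,U_1,V_2\}.
\]
Together with $k=2$, this accounts for all six links. Hence the other two vertices $y_U,y_V$ of $W$ have label sets $U$ and $V$, and no right vertex outside $W$ has a link.

Only $y_V$ avoids $\{U_1,S_2,S_1\}$, since a vertex outside $W$ doing so would be labelled $S_0$ and $V_0$. By \eqref{eq:right}, $U_1\in I$. Similarly $V_2\in I$, and by reflection we may assume $V_1\in I$. Put $T=\{V_1,U_1,V_2\}$.

Let $u\ne x,x'$ be a left vertex avoiding $T$. It has no link in colour $0$, so $\Lambda_u$ is $S$ or $\{S_0,S_2,U_2\}$. It has no colour-$0$ edge to $W$, because $t(S_0)=1$. If $uy_1$ and $uy_V$ both have colour $1$, then $V_1$ captures $u$. Otherwise $V_2$ captures $u$, by Lemma~\ref{lem:links}(ii). So \eqref{eq:left} gives at least four vertices avoiding $T$, and hence two choices of $u$. Each has a link, and at most one is labelled $U_2$. One therefore has label set $S$. Applying Lemma~\ref{lem:links}(ii) to $uy_U$ and $uy_V$ shows that this vertex has two links. Thus $k\ge3$, a contradiction.

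\medskip\noindent\emph{Case 2: $g=0$.}
Here $k=6$, so no right vertex has a link. In form (b), applying \eqref{eq:right} to the colour-$0$ cells would give a right vertex with a link. So form (a) holds. Let $Q_U$ and $Q_V$ be the sets of right vertices with label sets $U$ and $V$. Applying \eqref{eq:right} to $S_1$, $S_2$ and a third cell of $J$ gives $|Q_U|+|Q_V|\ge3$. By reflection, assume $|Q_U|\ge2$.

Consider the left vertices avoiding $T=\{U_2,V_0,U_0\}$. All are labelled $S_1$. At most one, $z$, is labelled $V_1$. At most one, $u$, has label set $\{V_2,S_2,S_1\}$. The rest have label set $S$ or $\{U_1,S_2,S_1\}$. Call one of these vertices \emph{attached in colour $c$} if it is labelled $S_c$ and touches $U_c$. The number $\eps_c$ attached in colour $c$ is at most one, and $s(U_c)\ge\eps_c$ for $c=0,2$. By Lemma~\ref{lem:links}(ii), only $z$ and $u$ can be unattached. Now \eqref{eq:left} gives
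\[
 3+s(U_0)+s(U_2)+s(V_0)\le\eps_0+\eps_1+\eps_2+2.
\]
Equality must hold. Thus $z$ and $u$ exist and are unattached, $s(U_0)=\eps_0$, and $s(V_0)=0$.

By Lemma~\ref{lem:links}(ii), all edges from $u$ to $Q_U$ have colour $0$. So $U_0$ captures $u$, and $s(U_0)=\eps_0=1$. The vertex $x$ attached in colour $0$ has label set $S$ and is also captured by $U_0$. Since $s(U_0)=1$, it follows that $|Q_U|=2$. Then $Q_V\ne\varnothing$, so $x$ touches some $V_c$, again by Lemma~\ref{lem:links}(ii). But $z$ rules out $c=1$, $u$ rules out $c=2$, and $s(V_0)=0$ rules out $c=0$.
\end{proof}

\section{The remaining configurations}\label{sec:others}

A core is \emph{left-full} if it has at least $n$ left anchors, and \emph{right-full} if it has at least $n$ right anchors. The next lemma, and the count used below for configuration (iii), follow \cite[Lemma~5.3]{AY}.

\begin{lemma}\label{lem:full}
The following assertions and their transposes hold.
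\begin{enumerate}
\item A core with both sides of weight at least one is not both left-full and right-full.
\item A core whose left side has weight greater than one is left-full. So is a square in a left-wide component.
\item Of three cores with the same left side and different colours, one is right-full.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is Lemma~\ref{lem:cycles}(i), and the first assertion of (ii) is clear. If a square $A\times B$ lies in a left-wide component, the cover must be $B$. Its colour is then allowed between $B$ and some $x\notin A$, so a positive proportion of $\hat x$ consists of further anchors. For (iii), each of the $3n$ right host vertices anchors one of the cores by majority.
\end{proof}

\begin{proposition}\label{prop:easy}
The limit profile has none of the configurations \textup{(i)}, \textup{(iii)} and \textup{(iv)} of Theorem~\ref{thm:structure}.
\end{proposition}
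\begin{proof}
We use Lemma~\ref{lem:full} throughout. In (i), all three cores are right-full and one is left-full. In (iv), the row $A_0$ forces $A_0\times B_0$ to be right-full, and the column $B_0$ forces it to be left-full.

In (iii), the red core $A_0\times(B_0\cup B_1)$ is right-full. So at least $2n+1$ left host vertices do not anchor it, and their majority colours towards $\hat B_0$ and $\hat B_1$ are blue or green. By Lemma~\ref{lem:cycles}(ii), at most one is blue towards both and at most one is green towards both. Each of the others anchors both squares in row $A_1$ or both in row $A_2$. By symmetry, assume that $A_1\times B_0$ and $A_1\times B_1$ are left-full. Their components are then not right-wide, so neither blue nor green is allowed on $A_1\times B_2$. This rectangle is therefore a red square in a left-wide component. All three squares in row $A_1$ are left-full, but one is right-full.
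\end{proof}

\begin{proposition}\label{prop:perm}
The limit profile does not have configuration \textup{(ii)} of Theorem~\ref{thm:structure}.
\end{proposition}
\begin{proof}
Suppose it does. We show that it is Latin, contrary to Theorem~\ref{thm:latin}. Let $\rho_\pi$ be the weight of the vertices $y$ for which each $A_i\times\{y\}$ has colour $\pi(i)$, and write $\pi$ as the word $\pi(0)\pi(1)\pi(2)$. Proposition~\ref{prop:easy} gives $\rho_\pi\le1$. Let $K_{ic}$ be the rectangle formed by $A_i$ and the vertices joined to it in colour $c$. Its right side has weight $r_{ic}=\sum_{\pi(i)=c}\rho_\pi$. The matrix $(r_{ic})$ has all row and column sums equal to three.

Let each right host vertex choose a majority colour towards $\hat A_i$, and let $c_i$ be the most popular choice. Then $K_{ic_i}$ is right-full, and $r_{ic_i}=\max_cr_{ic}\ge1$. None of the three cores $K_{ic_i}$ is left-full, so there is a set $Z$ of three left host vertices anchoring none of them. If $\rho_\pi>0$, then by majority each vertex of $Z$ anchors some $K_{i\pi(i)}$ with $\pi(i)\ne c_i$. Up to symmetry, there are three cases.

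If $c_0c_1c_2=012$, then $\rho_{012}=0$. The inequalities $r_{ii}\ge1$ give $\rho_{021}=\rho_{210}=\rho_{102}=1$, and the profile is Latin.

Suppose $c_0c_1c_2=001$. If $\rho_{021}$ and $\rho_{201}$ are positive, then every vertex of $Z$ anchors both $K_{12}$ and $K_{02}$. Their right sides have total weight $3-r_{22}\ge3/2$, contrary to Lemma~\ref{lem:cycles}(ii). By symmetry we may assume $\rho_{021}=0$. Then $r_{00}=\rho_{012}$ and $r_{21}=\rho_{201}$. These row maxima both equal one, so all entries in rows $0$ and $2$ equal one. Now $r_{22}=1$ gives $\rho_{102}=0$, and $r_{01}=1$ gives $\rho_{120}=1$. The profile is again Latin.

Finally, suppose $c_0c_1c_2=000$. The column sum shows that every $r_{ic}$ equals one. Thus $\rho_\pi+\rho_\sigma=1$ whenever $\pi$ and $\sigma$ have opposite parity. Unless the profile is Latin, all six weights are positive. Each vertex of $Z$ then anchors $K_{i1}$ or $K_{j2}$ whenever $i\ne j$. So it anchors three cores of one of these colours, or at least two of each. In the terminology of Section~\ref{sec:latin}, $Z$ supplies at least six links in two colours. By Lemma~\ref{lem:cycles}(ii), the incidence graph of each colour is a forest, which allows only four.
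\end{proof}

\section{Balanced vertices and the main theorem}\label{sec:structure}

We now work in an arbitrary profile. Fix a cover of weight at most one in each monochromatic component, taking it empty for an isolated vertex.

A vertex $y\in Y$ is \emph{balanced} if none of its three components is left-wide. Their left sides $A_0,A_1,A_2$ cover $X$, so they partition it into unit sets, and $A_c\times\{y\}$ is a core of colour $c$. We call $(A_0,A_1,A_2)$ the \emph{pattern} of $y$. Balanced vertices of $X$ are defined symmetrically, and every lemma below may be transposed.

We assume that configuration (i) of Theorem~\ref{thm:structure} occurs in neither orientation. Thus the balanced vertices with any one pattern have total weight at most one.

\begin{lemma}\label{lem:heavy}
A vertex $y\in Y$ which is not balanced lies in the cover of a left-wide component.
\end{lemma}
\begin{proof}
The cover of a left-wide component has weight less than one in $X$. If $y$ lies in such a component but not in its cover, its neighbours in that colour have weight less than one. In a component which is not left-wide, they have weight at most one. Since the three neighbourhoods cover $X$, the lemma follows.
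\end{proof}

\subsection{Profiles with a balanced vertex}

Suppose some vertex of $Y$ has pattern $(A_0,A_1,A_2)$. Each colour $c$ then has at most one left-wide component. If it has one, write $L_c$ for the left side and $P_c\dotcup Q_c$ for the cover, where $P_c\subseteq X$ and $Q_c\subseteq Y$. Put $R_c=X\setminus(A_c\dotcup L_c)$. Both $P_c$ and $R_c$ have weight less than one. In particular, $A_c$ is the only unit left side in colour $c$.

\begin{lemma}\label{lem:few}
If $Y$ has a balanced vertex and at most one colour has a left-wide component, then configuration \textup{(ii)}, its transpose, or configuration \textup{(iii)} occurs.
\end{lemma}
\begin{proof}
For any two patterns, the sets in a given coordinate are equal or disjoint. Two patterns which agree in one coordinate are therefore rearrangements of each other.

Suppose only red has a left-wide component. Every pattern is $(A_0,A_1,A_2)$ or $(A_0,A_2,A_1)$, and all other vertices of $Y$ lie in $Q_0$. These three parts of $Y$ have weight at most one each, so they are unit sets. Thus $Q_0$ is the whole cover and the whole right side, and (iii) holds.

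Suppose no colour has a left-wide component, so that every vertex of $Y$ is balanced. If (ii) fails, some pattern $(A_0',A_1',A_2')$ is not a rearrangement of $(A_0,A_1,A_2)$. The matrix $\bigl(w(A_c\cap A_d')\bigr)$ is doubly stochastic with zero diagonal, and is not a permutation matrix. Its six other entries are therefore positive. Put $A_c''=X\setminus(A_c\cup A_c')$. Then $X$ splits into the six nonempty sets $A_c\cap A_d'\cap A_e''$ with $c,d,e$ distinct. Coordinate $c$ of any pattern is $A_c$, $A_c'$ or $A_c''$, and the three coordinates are disjoint. So the only patterns are $(A_c)$, $(A_c')$ and $(A_c'')$. They split $Y$ into three unit sets, which each $x\in X$ sees in three different colours. This is the transpose of (ii).
\end{proof}

\begin{lemma}\label{lem:many}
Suppose $Y$ has a balanced vertex and at least two colours have left-wide components. Then the balanced vertices of $Y$ have a common pattern and form a unit set $D$. Moreover, $X$ has a balanced vertex whose pattern consists of $D$ and the right sides of two left-wide components containing that vertex.
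\end{lemma}
\begin{proof}
Two coordinates of every pattern are determined, so the pattern is common and $w(D)\le1$. By Lemma~\ref{lem:heavy}, the sets $Q_c$ have union $Y\setminus D$, which has weight at least two. We claim that, after permuting the colours, $D,Q_0,Q_1$ are unit sets partitioning $Y$. This is immediate if only two colours have left-wide components.

If all three do, we use a count from \cite[Proposition~5.10]{AY}. The set $P=P_0\cup P_1\cup P_2$ has weight at most one. Call a vertex \emph{private} if it lies in just one $Q_c$. Let $y\in Q_0$ be private. For $c=1,2$, its colour-$c$ neighbourhood lies in one of $A_c$, $P_c$ and $R_c$. These two neighbourhoods must cover $A_0$, so neither lies in $A_c$. Hence
\[
 X=L_0\cup R_1\cup R_2\cup P.
\]
A private vertex of $Q_1$ would likewise give $X=R_0\cup L_1\cup R_2\cup P$. For $c=0,1$, the sets $A_c,L_c,R_c$ are disjoint, so the two identities would imply $A_0\cup A_1\subseteq R_2\cup P$. This set has weight less than two. We may therefore assume that all private vertices lie in $Q_0$. Then
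\[
 3\ge\sum_cw(Q_c)\ge2w(Y\setminus D)-w(Q_0)\ge3.
\]
Equality shows that $D$ and all $Q_c$ are unit sets and that every vertex of $Q_0$ is private. This proves the claim. In particular, $Q_0$ and $Q_1$ are the whole right sides of their components.

The green component with left side $A_2$ has right side $D$. Indeed, a vertex of $Q_0$ in it would be blue to all of $A_0$. Its blue component would then have left side $L_1$, putting it in $Q_1$. The same argument excludes vertices of $Q_1$.

Since $L_0\subseteq A_1\cup A_2$ and $w(L_0)>1$, there is a vertex $x\in L_0\cap A_2$. Its red neighbours lie in $Q_0$ and its green neighbours in $D$, so it is blue to all of $Q_1$. Thus $x$ is balanced, with pattern $(Q_0,Q_1,D)$.
\end{proof}

\subsection{Finding a balanced vertex}

\begin{lemma}\label{lem:two}
Suppose red is allowed nowhere on $M\times N$, where $w(M)\ge2$ and $w(N)>1$. Then one of the following holds.
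\begin{enumerate}
\item There are partitions $M=M_1\dotcup M_2$ and $N=N_1\dotcup N_2$ into nonempty sets such that $M_i\times N_j$ is a blue core for $i=j$ and a green core otherwise. These four cores lie in four different components.
\item There are a blue and a green component, with covers whose union $H$ contains $N$, such that $M\setminus H$ lies in both components. In particular, $w(M\cap H)<1$.
\item We have $w(M)=2$, and $N$ lies in a blue and a green component with unit left sides.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose no blue or green component contains $M$ or $N$. Then some $x,x'\in M$ share neither a blue nor a green component. Each vertex of $N$ shares its blue component with one of them and its green component with the other, and both possibilities occur. Applying the same reasoning to the vertices of $M$ gives (i).

Otherwise, say a blue component with cover $H_1$ contains $M$ or $N$. Then $(M\setminus H_1)\times(N\setminus H_1)$ is a green core. Let $H_2$ be the cover of its component. If $H_2\supseteq M\setminus H_1$, then $H_1$ and $H_2$ are unit sets partitioning $M$. They are the left sides of the two components, and (iii) follows. If not, then $N\subseteq H=H_1\cup H_2$. Choose $y\in N\setminus H_2$, so that $y\in H_1$. Each $x\in M\setminus H$ lies in the green component, and $xy$ is not covered by $H_2$. So $xy$ is blue, and (ii) holds.
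\end{proof}

\begin{lemma}\label{lem:three}
If there is no balanced vertex, then each colour has at most two wide components.
\end{lemma}
\begin{proof}
A colour has at most two left-wide and at most two right-wide components. So if the lemma fails, we may assume that there are distinct red components $C_1,C_2,C_3$, the first two left-wide and the third right-wide. Write $X_i,Y_i$ for the sides of $C_i$. Apply Lemma~\ref{lem:two} with $M=X_1\cup X_2$ and $N=Y_3$. Its third outcome is impossible because $w(M)>2$.

We use the following observation. If $x\in X_i$ lies in neither the cover of its blue component nor that of its green component, then these two covers contain $Y\setminus Y_i$. In outcome (ii), both $X_1\setminus H$ and $X_2\setminus H$ are nonempty. This gives $Y\subseteq H$, although $w(H)\le2$.

So outcome (i) holds. Let $H$ now be the union of the covers of its four components, and assume $w(M_1)>1$. The covers of the two components containing $M_1$ contain $N_1$ and $N_2$, respectively. They have total weight less than one in $X$, so both omit some $x\in M_1$, say with $x\in X_1$. The observation gives $Y\setminus Y_1\subseteq H$. By Lemma~\ref{lem:heavy}, the red component $C_1$ of $x$ is right-wide, and hence $C_2$ is not. Applying that lemma to all of $M$ gives
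\[
 X_1\cup X_2\cup(Y\setminus Y_1)\subseteq H\cup H_1,
\]
where $H_1$ is the cover of $C_1$.

Now $C_1,C_3$ are right-wide and $C_2$ is left-wide, so the transposed argument applies to $X_2\times(Y_1\cup Y_3)$. It gives the same four blue and green components, since $Y_3$ meets all four. It also selects $C_1$ again, since $C_3$ is not left-wide. Thus $Y_1\cup(X\setminus X_1)\subseteq H\cup H_1$. Five covers now contain a set of weight six, a contradiction.
\end{proof}

The partition into six covers below also arises in~\cite{AY}, and the last paragraph of the proof follows \cite[Lemma~7.2]{AY}.

\begin{proposition}\label{prop:balanced}
Every profile has a balanced vertex.
\end{proposition}
\begin{proof}
Suppose not. By Lemmas~\ref{lem:heavy} and~\ref{lem:three}, each colour has exactly two wide components, and their six covers partition $X\cup Y$ into unit sets. Lemma~\ref{lem:heavy} also shows that a wide component is right-wide if its cover meets $X$, and left-wide if its cover meets $Y$.

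We claim that if one of the six covers lies in $X$, then so do both covers of another colour. Let $A\subseteq X$ be such a cover, say red. It is the left side of its component, whose right side $N$ has weight greater than one. Apply Lemma~\ref{lem:two} with $M=X\setminus A$. Outcome (iii) makes the vertices of $N$ balanced. In outcome (ii), the set $M\setminus H$ has weight greater than one and meets no blue or green cover. It would have to lie in the other red cover, which is impossible.

So outcome (i) holds. Any blue or green component other than its four has left side inside $A$. If it were wide, its cover would lie in $X$ and so equal $A$. Hence these four are the wide blue and green components. Each of their disjoint covers contains a side of the corresponding core $M_i\times N_j$, so each of $M_1,M_2,N_1,N_2$ is used once. This is possible only if $M_1$ and $M_2$ are used by the same colour. Their total weight is two, so they are the two covers of that colour. This proves the claim.

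Applying the claim twice would give four disjoint unit sets in $X$. So none of the six covers lies in $X$, and by symmetry none lies in $Y$. All six components are therefore left-wide. In each colour, the vertices of $X$ outside them have weight less than one, so some $x\in X$ lies in a wide component of every colour. Say $x$ belongs to a red cover, and choose $y\in Y$ in the other red cover. The pair $xy$ is not red. It therefore lies in a wide blue or green component whose cover contains neither $x$ nor $y$, a contradiction.
\end{proof}

\subsection{Proof of the structural alternative}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Suppose that (i), (ii) and (iii) fail in both orientations. By Proposition~\ref{prop:balanced}, we may assume that $Y$ has a balanced vertex. By Lemma~\ref{lem:few}, the conclusion of Lemma~\ref{lem:many} holds. It provides a balanced vertex in $X$, so the transposed conclusion holds as well.

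Let $A_0$ and $B_0$ be the unit sets of balanced vertices in $X$ and $Y$. The common pattern of $A_0$ consists of $B_0$ and the right sides $B_1,B_2$ of two left-wide components. The common pattern of $B_0$ consists of $A_0$ and the left sides $A_1,A_2$ of two right-wide components. This is (iv).
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\br_3(C_{2n})>3n$ for infinitely many $n$, then Lemma~\ref{lem:limit} gives a limit profile. It has one of the configurations in Theorem~\ref{thm:structure}, and Propositions~\ref{prop:easy} and~\ref{prop:perm} exclude all four. Hence $\br_3(C_{2n})\le3n$ for all sufficiently large $n$. Proposition~\ref{prop:lower} gives equality.
\end{proof}

\section*{Declaration on the use of generative AI}
This paper, including its proofs, was produced by Anthropic's Claude. No step relies on a computer calculation. The text has not been refereed.

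\end{document}
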